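\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title[A short proof of the F\"uhrer--T\'oth theorem]
{A short proof of the F\"uhrer--T\'oth theorem on progressions in
Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"uhrer and T\'oth proved that every Euclidean space has a red/blue
coloring with no red $3$-term progression and no blue $1177$-term
progression of unit spacing. We prove this in half a page, with $75$ in
place of $1177$. The proof uses only the parallelogram law and the fact
that short steps around a circle cannot jump over an arc. The same
argument gives the bound $432$ for blue progressions of any prescribed
spacing.
\end{abstract}

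\maketitle

\section{Introduction}

Let $\E^n$ be $n$-dimensional Euclidean space. A copy of $\alpha\ell_m$
is a set $\{x,x+v,\dots,x+(m-1)v\}$ with $|v|=\alpha$. When $\alpha=1$
we write $\ell_m$. The notation $\E^n\nrightarrow(A,B)$ means that some
red/blue coloring of $\E^n$ has no red copy of $A$ and no blue copy of
$B$. All statements below hold for every $n\ge1$.

\subsection*{Known results}
Conlon and Wu \cite{CW} proved $\E^n\nrightarrow(\ell_3,\ell_{10^{50}})$
using a random coloring. The main theorem of F\"uhrer and T\'oth
\cite[Theorem~1]{FT} is
\[
  \E^n\nrightarrow(\ell_3,\ell_{1177}).
\]
They use Dirichlet's approximation theorem to select a subprogression,
complete the square modulo $29$, control the rounding errors by a case
analysis, and inspect the quadratic residues modulo $29$. They also prove
$\E^n\nrightarrow(\ell_3,\alpha\ell_{8649})$ under certain conditions on
$\alpha$ \cite[Theorem~2]{FT}.

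The best known bound for unit spacing is
$\E^n\nrightarrow(\ell_3,\ell_{20})$. It is due to Currier, Moore and Yip
\cite{CMY}, who reduce the problem to a finite check and run the check on
a computer. By refining the argument of \cite{FT}, they also obtain
$\E^n\nrightarrow(\ell_3,\alpha\ell_{6889})$ for all $\alpha>0$. Leung
and Yip \cite{LY} recently simplified the reduction and improved $6889$
to $22$. Their proofs are also computer-assisted. For example, their
criterion recovers the bound $20$ by sorting $20$ points on a circle for
each entry in a list of $1330$ parameter values, counted with repetition.
Finally, Conlon and F\"uhrer \cite{CF} proved that every finite
non-spherical set $X$ satisfies $\E^n\nrightarrow(X,\ell_m)$ for some
$m=m(X)$. They use Weyl's equidistribution theorem and the
Erd\H{o}s--Tur\'an--Koksma inequality, and give no explicit $m$.

\subsection*{What is new}
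We give short, self-contained proofs of the following two statements.

\begin{theorem}\label{thm:main}
$\E^n\nrightarrow(\ell_3,\ell_{75})$.
\end{theorem}

\begin{theorem}\label{thm:alpha}
$\E^n\nrightarrow(\ell_3,\alpha\ell_{432})$ for every $\alpha>0$.
\end{theorem}

Since a progression contains all shorter ones of the same spacing, these
imply Theorems~1 and~2 of \cite{FT} in full. The constants are weaker
than the computer-assisted records $20$ and $22$. Our contribution is the
proof, which needs no Diophantine approximation, quadratic residues,
exponential sums, randomness or computer. The proof of
Theorem~\ref{thm:main} is all of Section~\ref{sec:main}, and it has no
lemmas and no case analysis.

The idea is as follows. Along a progression, the squared norms form a
quadratic sequence whose linear coefficient is an arbitrary real number.
In \cite{CW,FT} this coefficient is approximated by a rational number,
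and in \cite{CMY,LY} its critical values are enumerated. We instead
choose the modulus so that, along every second point, the \emph{second
difference} is small and nonzero. The steps of the sequence then drift
slowly around the whole circle, whatever the linear coefficient is. At
some stage several consecutive steps are each too short to jump over the
red arc, but together too long to fit in the blue arc.

Coloring a point by its squared norm goes back to Erd\H{o}s et al.\
\cite{EGMRSS}. Colorings with a single red arc were used in
\cite{CMY,LY}, and the coloring in Section~\ref{sec:main} belongs to the
family considered there. The exclusion of red triples is standard;
compare \cite[Lemma~2.2]{LY}. That short steps cannot jump over an arc is
familiar from the usual proof that irrational rotations have dense
orbits. To our knowledge, the argument that excludes blue progressions is
new to this problem.

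\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For real numbers, $a\equiv b\pmod{P}$ means that $a-b$ is an integer
multiple of $P$. For $x\in\E^n$, define the real number
$r(x)\in[0,65)$ by $r(x)\equiv16|x|^2\pmod{65}$.
\[
  \text{\emph{Color $x$ red if $r(x)<16$, and blue otherwise.}}
\]
The parallelogram law $|x+v|^2-2|x|^2+|x-v|^2=2|v|^2$ gives
\begin{equation}\label{eq:second}
  r(x+v)-2r(x)+r(x-v)\equiv32|v|^2\pmod{65}.
\end{equation}

\smallskip\noindent\textbf{No red $\ell_3$.}
If $x-v$, $x$, $x+v$ are red, the left side of \eqref{eq:second} lies
strictly between $-32$ and $32$. No such number is congruent to $32$
modulo $65$, so $|v|\ne1$.

\smallskip\noindent\textbf{No blue $\ell_{75}$.}
Suppose that $x,x+v,\dots,x+74v$ are blue, where $|v|=1$. Take every
second point, and put
\[
  r_j=r(x+2jv)\in[16,65)\qquad(0\le j\le37).
\]
By \eqref{eq:second}, the second differences of this sequence are
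congruent to $128\equiv-2\pmod{65}$. Hence
\[
  r_{j+1}\equiv r_j+(s-2j)\pmod{65}\qquad(0\le j\le36)
\]
for some real $s$, which we may take in $(14,79]$. Choose
$k\in\{0,1,\dots,32\}$ with $14<s-2k\le16$.

The five steps $s-2j$ for $j=k,\dots,k+4$ are all at most $16$, and they
exceed $14$, $12$, $10$, $8$, $6$ respectively. None of them wraps around
the modulus: if $r_j+(s-2j)\ge65$, then $r_{j+1}=r_j+(s-2j)-65<16$, which
gives a red point. So these five congruences are equalities, and
\[
  r_{k+5}>r_k+14+12+10+8+6\ge16+50=66.
\]
This contradicts $r_{k+5}<65$. \qed

\section{Proof of Theorem \ref{thm:alpha}}

We repeat the argument with a shorter red arc, which leaves room to
choose the scale. Write $\{y\}$ for the fractional part of $y$.

\begin{lemma}\label{lem:walk}
Let $t$ be a real number with $\frac14\le\{t\}\le\frac34$. Put
$r(x)=\{t|x|^2/2\}$, and color $x$ red if $r(x)<\frac18$ and blue
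otherwise.
\begin{enumerate}
\item[(a)] There is no red $\ell_3$.
\item[(b)] If $t\lambda^2\equiv\gamma\pmod1$ with
$0<\gamma\le\frac1{128}$, then every blue progression of spacing
$\lambda$ has fewer than $9/(8\gamma)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
The parallelogram law gives
\[
  r(x+v)-2r(x)+r(x-v)\equiv t|v|^2\pmod1.
\]
For three red points the left side lies in $(-\frac14,\frac14)$, so it
is not congruent to $t$. This proves (a).

For (b), let $|v|=\lambda$ and $r_j=r(x+jv)$. Suppose that
$r_j\ge\frac18$ for all integers $j$ with $0\le j<9/(8\gamma)$. The
second differences are congruent to $\gamma$, so
\[
  r_{j+1}\equiv r_j+(s+j\gamma)\pmod1
\]
for some $s\in[\gamma-1,\gamma)$. Choose the integer $k\ge0$ with
$0\le s+k\gamma<\gamma$. Then $k\gamma<\gamma-s\le1$. Put
$L=\lfloor1/(8\gamma)\rfloor\ge16$, so that $k+L<9/(8\gamma)$.

For $0\le i<L$, the step $s+(k+i)\gamma$ lies in $[i\gamma,\frac18]$. As
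before, such a step cannot wrap around the modulus, since it would land
in $[0,\frac18)$. Using $\gamma>1/(8(L+1))$ and $L(L-1)>(L+1)(L-2)$, we
obtain
\[
  r_{k+L}\ge r_k+\gamma\,\frac{L(L-1)}2>\frac18+\frac{L-2}{16}\ge1,
\]
a contradiction.
\end{proof}

It remains to choose $t$ for a given $\alpha>0$. In both cases below
$\frac14\le\{t\}\le\frac34$, so there is no red $\ell_3$.

\smallskip\noindent\textbf{Case 1: $\alpha^2\le\frac1{32}$.}
Let $t$ be the largest odd multiple of $\frac14$ with
$t\alpha^2\le\frac1{128}$, and put $\gamma=t\alpha^2$. Then
$t\ge\frac14$. Since $3t$ is a larger odd multiple of $\frac14$, we have
$\gamma>\frac1{384}$. By Lemma~\ref{lem:walk}(b), a blue progression of
spacing $\alpha$ has fewer than $9\cdot384/8=432$ points.

\smallskip\noindent\textbf{Case 2: $\alpha^2>\frac1{32}$.}
Since $0<\alpha^{-2}<36$, the number $\alpha^{-2}$ is not an integer
multiple of both $4$ and $9$. Choose $q\in\{2,3\}$ so that
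$h=(q\alpha)^{-2}$ is not an integer. Modulo $1$, the numbers
\[
  \Bigl(N+\frac1{128}\Bigr)h\qquad(N=0,1,2,\dots)
\]
move by a fixed nonzero step of absolute value at most $\frac12$. So one
of them lands in the closed arc $[\frac14,\frac34]$. Call this number
$t$. Then $t(q\alpha)^2\equiv\frac1{128}\pmod1$, and by
Lemma~\ref{lem:walk}(b) a blue progression of spacing $q\alpha$ has fewer
than $9\cdot128/8=144$ points. Taking every $q$th point of a blue
$\alpha\ell_{432}$ would give such a progression with at least
$432/3=144$ points. Hence there is no blue $\alpha\ell_{432}$. \qed

\end{document}
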